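\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\vare}{\varepsilon}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent}
\def\DD{\hbox{-}}
\def\LL{,\ldots,}

\title{A short proof of the strong Erd\H{o}s-Hajnal property\\ for tournaments with few backedges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tournament $H$ has the {\em strong EH-property} if every $H$-free tournament with more than one vertex has two disjoint vertex sets of linear size, with all edges between them directed the same way. Chudnovsky, Scott, Seymour and Spirkl proved this property for every tournament that can be ordered with at most three backedges and does not contain the regular five-vertex tournament. They also proved it for all but three of the tournaments with at most six vertices.

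We give a short proof of both results, quoting nothing beyond Ramsey's theorem. Their use of a theorem on induced trees, and of several special embedding lemmas, is replaced by one lemma that adds a leaf to an ordered graph.
\end{abstract}

\section{Introduction}

We write $u\to v$ when the edge of a tournament between $u$ and $v$ is directed from $u$ to $v$. A tournament $G$ is {\em $H$-free} if none of its subtournaments is isomorphic to $H$; otherwise it {\em contains} $H$. Disjoint sets $A,B\subseteq V(G)$ form a {\em pure pair}, of {\em order} $\min(|A|,|B|)$, if $a\to b$ for all $a\in A$ and $b\in B$. A tournament $H$ has the {\em strong EH-property} if, for some $c>0$, every $H$-free tournament $G$ with $|G|>1$ has a pure pair of order at least $c|G|$. This property passes to the subtournaments of $H$, and to its {\em reverse} $\overline{H}$, in which every edge is turned around. It implies that $H$-free tournaments have transitive subtournaments of polynomial size. The Erd\H{o}s-Hajnal conjecture~\cite{EH}, in the form due to Alon, Pach and Solymosi~\cite{aps}, asserts this weaker conclusion for every $H$.

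A {\em numbering} is a linear order $<$ of the vertices, and an {\em ordered graph} is a graph with a numbering. A {\em backedge} of a numbered tournament is a pair $uv$ with $u<v$ and $v\to u$. These pairs are the edges of an ordered graph, the {\em backedge graph}. Chudnovsky, Scott, Seymour and Spirkl~\cite{pure10} showed that a tournament with the strong EH-property has a backedge graph that is a forest, and conjectured the converse. Their two main theorems are cases of this conjecture.

To state them, let $D_5$ be the tournament on $\{1\LL 5\}$ with $i\to i+1$ and $i\to i+2$ modulo five. It is the only regular five-vertex tournament. For $X\subseteq\{1\LL 5\}$, let $D_5^X$ be $D_5$ with a sixth vertex whose set of out-neighbours is $X$, and let $H_6=D_5^{\{1,3\}}$. Let $P_7^-$ be the tournament on $\{1\LL 6\}$ in which $i\to j$ if $j-i$ is $1$, $2$ or $4$ modulo seven.

\begin{thm}\label{main1}
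Every $D_5$-free tournament that has a numbering with at most three backedges has the strong EH-property.
\end{thm}

\begin{thm}\label{main2}
If $H$ is a tournament with $|H|\le 6$, and $H$ is none of $P_7^-$, $H_6$, $\overline{H_6}$, then $H$ has the strong EH-property.
\end{thm}

Berger, Choromanski, Chudnovsky and Zerbib~\cite{bccz} had earlier dealt with $D_5$ itself, and Zayat~\cite{zayat} has since dealt with another infinite family. The polynomial bound on transitive subtournaments is now known for all six-vertex tournaments~\cite{nss}.

The purpose of this paper is to give a simpler proof of \ref{main1} and \ref{main2}. We also recover the ``rainbow'' strengthening that~\cite{pure10} proves for the $D_5$-free tournaments in both theorems. We do not decide the excluded cases.

The proof in~\cite{pure10} depends on the theorem of~\cite{pure1} that finds any given tree in a sparse blockade with no large anticomplete pair. It also uses versions of R\"odl's theorem~\cite{rodl}, a theorem of R\"odl and Winkler~\cite{RW}, three further embedding lemmas for particular sets of ordered graphs, a separator lemma from~\cite{bccz}, and a case analysis of optimal numberings. None of these is needed here. We pass to a blockade in which an ordered graph that appears anywhere appears everywhere, and grow a subset of the middle block until it has neighbours in a third of some other block. According as that block is far or near, we obtain one of two rules for adding a leaf. With one more use of the same idea, either rule builds the tournaments of \ref{main1}.

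Several ingredients are borrowed, and are proved here in the form we need. The greedy embedding \ref{greedy} goes back to Erd\H{o}s and Hajnal~\cite{EH}, and the uniformization \ref{uniform} comes from~\cite{pure1}. Minimal covering sets, as in \ref{cover}, are used in~\cite{cats,pure1,pure9}, and our notion of coherence is essentially that of~\cite{pure9}. From~\cite{pure10} we take the plan of renumbering $H$ and embedding one component at a time, the exchange of a star for a clique, the spikes and splits of section~\ref{sec:leaf}, and several of the renumberings. Section~\ref{sec:D5} follows~\cite{bccz} and its adaptation in~\cite{pure10}, with a shortest path in place of the separator lemma.

Section~\ref{sec:blockades} finds the blockade, and section~\ref{sec:leaf} derives the rules for adding a leaf. We prove \ref{main1} in section~\ref{sec:three}, and \ref{main2} in sections~\ref{sec:D5} and~\ref{sec:six}.

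\section{Uniform blockades}\label{sec:blockades}

A {\em blockade} of {\em length} $k$ in a tournament $G$ is a sequence $\mathcal{B}=(B_1\LL B_k)$ of disjoint nonempty subsets of $V(G)$, its {\em blocks}. Its {\em width} is $\min_i|B_i|$. A subtournament is {\em rainbow} if its vertices lie in distinct blocks. Following~\cite{pure10}, $H$ has the {\em rainbow strong EH-property} if, for some $c\in(0,1)$, whenever a blockade of length at least $1/c$ and width $W$ has no rainbow copy of $H$, there is a pure pair of order at least $cW$.

The {\em graph of $\mathcal{B}$} joins $u\in B_i$ and $v\in B_j$, where $i<j$, if and only if $v\to u$. For vertices of a blockade, the words ``adjacent'' and ``neighbour'' refer to this graph. We call $\mathcal{B}$ {\em $\vare$-coherent} if for all distinct $i,j$:
\begin{itemize}
\item[(C1)] each vertex in $B_i$ has at most $\vare|B_j|$ neighbours in $B_j$; and
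\item[(C2)] if $X\subseteq B_i$ and $Y\subseteq B_j$ satisfy $|X|\ge\vare|B_i|$ and $|Y|\ge \vare|B_j|$, then some vertex in $X$ has a neighbour in $Y$.
\end{itemize}
Let $F$ be an ordered graph and let $I\subseteq\{1\LL k\}$. A {\em copy of $F$ at $I$} is a choice of vertices $v_i\in B_i$ $(i\in I)$ that, when ordered by index, induce $F$ in the graph of $\mathcal{B}$. We say $F$ {\em appears} if it has a copy at some $I$. If a backedge graph of $H$ appears, then there is a rainbow copy of $H$.

We call $\mathcal{B}$ {\em uniform} if it is $1/(2k)$-coherent and has the following property. If $F$ appears and $|I|=|F|$, and $C_i\subseteq B_i$ with $|C_i|\ge|B_i|/3$ for each $i\in I$, then there is a copy of $F$ at $I$ with $v_i\in C_i$ for each $i\in I$.

We reach a uniform blockade in three steps. Say that a pair $(X,Y)$ is {\em $\eta$-sparse} if at most $\eta|X||Y|$ edges of $G$ are directed from $Y$ to $X$.

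\begin{thm}\label{greedy}
Let $|H|=h$, let $0<\eta\le 1/h$, and let $(A_1\LL A_h)$ be a blockade with no rainbow copy of $H$. Then for some distinct $i,j$ there is an $\eta$-sparse pair $(X,Y)$ with $X\subseteq A_i$, $Y\subseteq A_j$, $|X|\ge\eta^h|A_i|$ and $|Y|\ge\eta^h|A_j|$.
\end{thm}
\Proof
Let $V(H)=\{u_1\LL u_h\}$. We try to embed each $u_i$ in $A_i$ in turn. When $u_1\LL u_{i-1}$ have been embedded, let $C_j$, for $j\ge i$, be the set of vertices in $A_j$ whose edges to the chosen vertices are directed as $u_j$ requires. We maintain that $|C_j|\ge\eta^{i-1}|A_j|$.

Since the embedding cannot be completed, there is a step $i$ at which each choice from $C_i$ would leave fewer than $\eta|C_j|$ vertices of $C_j$, for some $j>i$. Some set $C$ of at least $|C_i|/h$ choices fail for the same $j$. Then one of $(C,C_j)$, $(C_j,C)$ is $\eta$-sparse, and both sets are large enough. This proves \ref{greedy}.~\bbox

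\begin{thm}\label{coherent}
For every tournament $H$, integer $k\ge1$ and $\vare>0$, there exist $K$ and $c>0$ as follows. Let $\mathcal{A}$ be a blockade of length $K$ and width $W$ in a tournament $G$, with no rainbow copy of $H$. If $G$ has no pure pair of order at least $cW$, then there is an $\vare$-coherent blockade of length $k$ whose blocks are subsets of distinct blocks of $\mathcal{A}$.
\end{thm}
\Proof
Let $h=|H|$. We may assume that $k\ge h\ge2$ and $\vare\le 1$. Choose $K$ such that every three-colouring of the pairs from $\{1\LL K\}$ has a monochromatic set of size $k$. Let $m=\binom{K}{2}$, let $\eta_m=\vare/(4k)$, and let $\eta_{s-1}=\eta_s^{h+1}$ for $s=m\LL 2$. Put $c=\vare\eta_1^{hm}/2$.

We shrink the blocks of $\mathcal{A}$ and mark pairs of them, so that after step $s$ each marked pair is $\eta_s$-sparse in one of its two orders. At step $s$, if some $h$ blocks include no marked pair, apply \ref{greedy} to them with $\eta=\eta_s$, replace the two blocks it gives by $X$ and $Y$, and mark this pair. A pair marked earlier includes at most one of the two blocks, and so it is now $\eta_s$-sparse, because $\eta_{s-1}/\eta_s^h=\eta_s$.

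The process stops after at most $m$ steps. Every block then has size at least $\eta_1^{hm}W$, and every $h$ blocks include a marked pair. Colour each pair according to whether it is marked and, if so, in which order it is sparse. By the choice of $K$, there are blocks $A_1\LL A_k$, listed in their original order or its reverse, such that $(A_i,A_j)$ is $\eta_m$-sparse for all $i<j$.

In the graph of $(A_1\LL A_k)$, for distinct $i,j$, at most $|A_i|/(2k)$ vertices in $A_i$ have more than $\vare|A_j|/2$ neighbours in $A_j$. Delete all such vertices, for all $i,j$, leaving sets $B_i$ with $|B_i|\ge|A_i|/2$. Then $(B_1\LL B_k)$ satisfies (C1). Two sets violating (C2) would form a pure pair of order at least $cW$. This proves \ref{coherent}.~\bbox

\begin{thm}\label{uniform}
For every $k\ge 1$ there exist $K$ and $\vare>0$ such that, for every $\vare$-coherent blockade of length $K$, some subsets of $k$ of its blocks form a uniform blockade.
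\end{thm}
\Proof
Let $K$ be large, and let $N$ be the number of pairs $(F,I)$ such that $I\subseteq\{1\LL K\}$ and $F$ is an ordered graph, up to isomorphism, with $|F|=|I|\le k$. Put $\vare=3^{-N}/(2k)$. Call $(F,I)$ {\em realized} if there is a copy of $F$ at $I$. As long as it is possible, shrink each block to at least a third of its current size in such a way that some realized pair ceases to be realized. This happens at most $N$ times, so the final blockade is $1/(2k)$-coherent, and its realized pairs survive any further shrinking of this kind.

Colour each $I$ with $|I|\le k$ by the set of all $F$ such that $(F,I)$ is realized. The number of colours is bounded in terms of $k$. By Ramsey's theorem for hypergraphs, if $K$ is large enough, there is a set of $k$ indices in which subsets of equal size have equal colours. The corresponding blocks form a uniform blockade. This proves \ref{uniform}.~\bbox

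\begin{thm}\label{reduce}
Let $H$ be a tournament and let $k\ge 1$. If every tournament with a uniform blockade of length $k$ contains $H$, then $H$ has the strong EH-property. If the copy of $H$ can always be chosen rainbow, then $H$ also has the rainbow strong EH-property.
\end{thm}
\Proof
By \ref{coherent} and \ref{uniform}, there exist $K$ and $c>0$ such that, if a blockade of length $K$ and width $W$ has no rainbow copy of $H$, then either there is a pure pair of order at least $cW$, or subsets of $k$ distinct blocks form a uniform blockade. The second assertion follows. For the first, an $H$-free tournament $G$ with $|G|\ge K$ has a blockade of length $K$ and width at least $|G|/(2K)$, and so a pure pair of order at least $c|G|/(2K)$. If $1<|G|<K$, any edge gives a pure pair of order more than $|G|/K$. This proves \ref{reduce}.~\bbox

\section{Adding a leaf}\label{sec:leaf}

In this section, $n\ge3$ is an integer, $k=4^n+1$, $\vare=1/(2k)$, and $(B_1\LL B_k)$ is a uniform blockade in a tournament $G$. All ordered graphs considered, including those we build by adding a vertex, have at most $n$ vertices. Note that an edge appears, by (C2), and that induced subgraphs of a graph that appears also appear.

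An ordered graph is a {\em left-star} if its first vertex, the {\em centre}, is adjacent to all the others, the {\em leaves}, and it has no other edges. A {\em right-star} is the same with the centre last. In particular a single vertex and an edge are stars of both kinds. Let $L$ be the three-vertex left-star, and let $M$ be the path $a\DD b\DD c$ with $a<b<c$.

\begin{thm}\label{easy}
Either $M$ or a triangle appears. For every left- or right-star, either that star or the clique of the same size appears.
\end{thm}
\Proof
By (C2), for distinct $i,j$, fewer than $\vare|B_i|$ vertices in $B_i$ have no neighbour in $B_j$. So some vertex in $B_i$ has a neighbour in every other block. The case $i=2$ gives the first assertion. The cases $i=1$ and $i=k$ give the second, since any $4^n$ vertices include a clique or stable set of size $n$. This proves \ref{easy}.~\bbox

Call a numbering of a tournament {\em good} if each component of its backedge graph either appears, or is a left- or right-star whose leaves are consecutive in the numbering.

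\begin{thm}\label{good}
If $|H|\le n$ and $H$ has a good numbering, then there is a rainbow copy of $H$.
\end{thm}
\Proof
If a star with consecutive leaves does not appear, reverse the order of its leaves. This turns it into a clique, which appears by \ref{easy}, and does not affect the other components. So we may assume that every component appears. Embed the components one at a time, putting the $i$th vertex of $H$ in $B_i$. By (C1), at least half of each unused block has no neighbour among the vertices already chosen, and by uniformity the next component has a copy in these subsets. This proves \ref{good}.~\bbox

The rest of the section consists of the next lemma and its consequences. Its point is that $j$ does not depend on $F$ or $I$.

\begin{thm}\label{cover}
Let $1\le i\le k$, and let $S\subseteq\{1\LL k\}\setminus\{i\}$ be nonempty. Then some $j\in S$ has the following property. If $F$ appears, and $I$ is a set of $|F|$ indices with $j\in I$ and $i\notin I$, then there are a copy $(v_s:s\in I)$ of $F$ at $I$ and a vertex $x\in B_i$, such that $v_j$ is the only neighbour of $x$ in $\{v_s:s\in I\cap S\}$.
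\end{thm}
\Proof
Choose $X\subseteq B_i$ minimal such that, for some $j\in S$, at least a third of the vertices in $B_j$ have a neighbour in $X$. This is possible, since $B_i$ qualifies by (C2). By minimality and (C1), for each $s\in S$, at most $(1/3+\vare)|B_s|\le 2|B_s|/3$ vertices in $B_s$ have a neighbour in $X$. So by uniformity there is a copy of $F$ at $I$ in which $v_j$ has a neighbour $x\in X$, and $v_s$ has no neighbour in $X$ for each $s\in (I\cap S)\setminus\{j\}$. This proves \ref{cover}.~\bbox

If we reverse both $G$ and the order of the blocks, the graph of the blockade is unchanged, and we obtain a uniform blockade in $\overline{G}$. We call this {\em reflecting}.

\begin{thm}\label{rules}
After reflecting if necessary, one of the following rules holds.
\begin{itemize}
\item {\bf Far rule:} if $F$ appears, then so does every graph obtained by inserting a new vertex anywhere before the last vertex of $F$, adjacent only to that last vertex.
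\item {\bf Near rule:} if $F$ appears, then so does every graph obtained by inserting a new vertex immediately before some vertex $v$ of $F$, adjacent only to $v$.
\end{itemize}
Under either rule, every right-star appears.
\end{thm}
\Proof
Let $i=(k+1)/2$, so that there are at least $2n$ indices on each side of $i$. Apply \ref{cover} with $S=\{1\LL k\}\setminus\{i\}$. By reflecting, we may assume that $j>i$. For both rules, place the new vertex at $i$, its neighbour at $j$, and the vertices that precede the new vertex at indices less than $i$. If $j-i>n$, there is room for the remaining vertices between $i$ and $j$, and the far rule holds. If $j-i\le n$, there is room for them after $j$, and the near rule holds. A right-star is built by repeatedly inserting a leaf immediately before its centre, which both rules allow. This proves \ref{rules}.~\bbox

\begin{thm}\label{later}
Suppose that $L$ does not appear. Let $F$ appear, and let $v\in V(F)$. Then a new vertex can be inserted in any prescribed position after $v$, adjacent to $v$ and to no vertex before $v$, so that the resulting graph appears. (Its adjacency to the vertices after $v$ is not prescribed.)
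\end{thm}
\Proof
Assign the indices $1\LL|F|+1$, in order, to the vertices of $F$ and the new vertex. Let $v$ have index $t$ and the new vertex index $i$, and apply \ref{cover} with $S=\{1\LL t\}$. If $j<t$, then taking an edge at $\{j,t\}$ in \ref{cover} gives a copy of $L$. So $j=t$, and the result follows by taking $F$ itself. This proves \ref{later}.~\bbox

A {\em right-spike} is a right-star with a new last vertex, adjacent only to the centre; for instance, $M$ is one. A {\em left-split} is an ordered graph whose first two vertices are nonadjacent and have no common neighbour, and whose other vertices form a clique.

\begin{thm}\label{noL}
Suppose that $L$ does not appear and that one of the two rules holds. Then a triangle and all right-spikes appear. If the near rule holds, then every left-split with fewer than $n$ vertices appears.
\end{thm}
\Proof
A triangle appears by \ref{easy}, and right-spikes appear by \ref{later} applied to right-stars. Now take a left-split, with first two vertices $u<u'$ and clique $Q$. Let $Q_1$ and $Q_2$ be the sets of neighbours of $u$ and $u'$ respectively, and let $Q_0=Q\setminus(Q_1\cup Q_2)$. We use an extra vertex $w$, placed after $u'$ and before $Q$. Start with the edge $uw$, and insert the following, one vertex at a time, each in its proper position:
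\begin{itemize}
\item the vertices of $Q_1$, adjacent to $u$, by \ref{later};
\item the vertices of $Q_0$, adjacent to $w$ and not to $u$, by \ref{later};
\item the vertex $u'$, adjacent only to $w$, by the near rule; and
\item the vertices of $Q_2$, adjacent to $u'$ and not to $u$, by \ref{later}.
\end{itemize}
The resulting graph appears. Since $L$ does not, the later neighbours of each of its vertices form a clique. Applying this to $u$ and $u'$ shows that $w$ is adjacent to all of $Q$, and applying it to $w$ then shows that $Q$ is a clique. Deleting $w$ leaves the given left-split. This proves \ref{noL}.~\bbox

\section{Tournaments with at most three backedges}\label{sec:three}

By \ref{reduce}, the following implies \ref{main1} and its rainbow version.

\begin{thm}\label{three}
Let $H$ be a $D_5$-free tournament that has a numbering with at most three backedges, and let $n>\max(|H|,2)$. Then every uniform blockade of length $4^n+1$ has a rainbow copy of $H$.
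\end{thm}
\Proof
The hypothesis also holds for $\overline{H}$, with the reverse numbering. So by \ref{rules} we may assume that one of the two rules holds, and hence that all right-stars appear. By \ref{good}, it suffices to find a good numbering of $H$.

Let $F$ be a backedge graph of $H$ with at most three edges, and call its vertices of positive degree the {\em core}. When we move a vertex in the numbering, its adjacency changes to precisely the vertices it passes, and no other adjacency changes.

If the core induces a matching, the numbering is already good. If it induces a star, move the centre to the end; and if it induces a triangle, move the first vertex of the triangle to the end. In both cases every component becomes a right-star. So we may assume that the core induces either a four-vertex path, or the disjoint union of a three-vertex path and an edge.

\claim{1}{Let $p$ have a unique neighbour $q$ in $F$, with no core vertex between them. If every component of $F\setminus p$ appears, then $H$ has a good numbering.}
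Move $p$ just past $q$. Then $p$ becomes the centre of a star whose leaves are the vertices that lay between $p$ and $q$, and these are consecutive. The other components are components of $F\setminus p$. This proves (1).

\claim{2}{If the core induces a four-vertex path, then $H$ has a good numbering.}
Let the path be $p\DD q\DD r\DD s$, where $q<r$, and let $t$ be the later of $p,r$. If $s$ is not between $q$ and $t$, move $q$ to just after $t$. Then $q$ has no later neighbour and is adjacent to neither of $r,s$, so every component is a right-star. Otherwise, the order of the core is one of the five listed below. Here $X,Y$ denote sequences of non-core vertices, possibly empty.
\begin{itemize}
\item $(p,q,s,r)$ or $(q,p,s,r)$. Every component of $F\setminus p$ is a right-star, so we may apply (1) to $p$.
\item $(q,s,p,r)$. A vertex between $s$ and $p$ would form $D_5$ with the core, so the numbering has a segment $q,X,s,p,Y,r$. Replace it by $X,p,r,q,s,Y$. The backedges are now $ps$, those between $q$ and $X$, and those between $r$ and $Y$, so this numbering is good.
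\item $(q,s,r,p)$ or $(q,r,s,p)$. If $L$ appears, apply (1) to $s$. If not, replace the segment $q,X,s,Y,r$ by $X,r,q,s,Y$ in the first case, and the segment $q,X,r$ by $X,r,q$ in the second. Now $X\cup\{q,p\}$ induces a right-spike, which appears by \ref{noL}. The only other backedges are those between $r$ and $Y$ in the first case, and $rs$ in the second, so this numbering is good.
\end{itemize}
This proves (2).

\medskip

It remains to consider a path on three vertices $a<b<c$, together with an edge $xy$, where $x<y$. We may assume that the path does not appear, so its middle vertex is not $c$. By (1), we may also assume that some core vertex lies between the middle vertex of the path and each of its ends.

Suppose that the middle vertex is $b$. Then $a<x<b<y<c$, and $M$ does not appear. The near rule would build $M$ from an edge, so the far rule holds; and a triangle appears by \ref{easy}. Move $a$ to just before $c$. One component is now the edge $bc$. The only other non-singleton component is the triangle $\{x,y,a\}$ with leaves attached to its last vertex $a$, and this appears by the far rule.

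Finally, suppose that the middle vertex is $a$, so that $L$ does not appear. One of $x,y$ lies between $a$ and $b$, and therefore $b,c,y$ all come after both $a$ and $x$. If the far rule holds, move $a$ to the end. The only non-singleton component now consists of $\{x,y,a\}$, which induces $M$ or a triangle, with leaves attached to $a$. It appears by \ref{noL} and the far rule. If the near rule holds, reverse the order of all the vertices that come after both $a$ and $x$. They become a clique, and form a left-split with $a$ and $x$, which appears by \ref{noL}; all other vertices are isolated. In each case the numbering is good. This proves \ref{three}.~\bbox

\section{Adding a vertex to $D_5$}\label{sec:D5}

To {\em duplicate} a vertex is to add a new vertex with the same in- and out-neighbours, joined to it in either direction. Duplicating any vertex of $D_5$ gives $D_5^{\{1,2\}}$.

\begin{thm}\label{D5}
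Every tournament with a uniform blockade of length $4^6+1$ contains each of $D_5^\emptyset$, $D_5^{\{1\}}$ and $D_5^{\{1,2\}}$.
\end{thm}
\Proof
We use the notation of section~\ref{sec:leaf}, with $n=6$. Under the numbering $(1,3,5,2,4)$, the backedge graph of $D_5$ consists of the triangle $\{1,5,4\}$ and the edge $\{3,2\}$. We obtain our three tournaments by inserting an isolated vertex at the end, by inserting one just before the last vertex, and by duplicating the vertex $2$ as two consecutive leaves. If a triangle appears, these three numberings are good and \ref{good} applies. So we may assume that no triangle appears.

\claim{1}{There exist $a,b\in B_1$, $d\in B_3\cup B_4$ and $e\in B_4$, with $a\to b$ and $d\to e$, such that $ad$, $ae$, $be$ are edges of the graph of the blockade and $bd$ is not.}
Suppose not. Let $\Gamma$ be the graph on $B_1$ in which two vertices are joined if they have a common neighbour in $B_4$. For $v\in B_1$, let $N(v)$ be its set of neighbours in $B_3$. Then:
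\begin{itemize}
\item[(a)] If $ab\in E(\Gamma)$ and $a\to b$, then $N(a)\subseteq N(b)$. For let $e\in B_4$ be a common neighbour of $a,b$, and suppose that $d\in N(a)\setminus N(b)$. Since no triangle appears, $d\to e$, and so $a,b,d,e$ satisfy (1).
\item[(b)] If $ab,ab'$ are distinct edges of $\Gamma$, with $a\to b$ and $a\to b'$, then $bb'\in E(\Gamma)$. For let $e,e'\in B_4$ be common neighbours of $a,b$ and of $a,b'$ respectively. We may assume that $e\ne e'$, and by symmetry that $e'\to e$. Since $a,b,e',e$ do not satisfy (1), $b$ is adjacent to $e'$.
\end{itemize}
In a component of $\Gamma$, choose $r$ with $|N(r)|$ maximum, and let $u$ be any vertex of this component. By (b), no internal vertex of a shortest path of $\Gamma$ between $u$ and $r$ has both its path edges directed away from it in $G$. So this path is directed from both ends towards one of its vertices, say $s$. By (a), $N(s)$ includes both $N(u)$ and $N(r)$, and the choice of $r$ gives $N(u)\subseteq N(s)=N(r)$. Thus no vertex of the component has a neighbour in $B_3\setminus N(r)$. By (C1) and (C2), the component has fewer than $\vare|B_1|$ vertices.

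Consequently some union $X$ of components satisfies $\vare|B_1|\le|X|<2\vare|B_1|$. By (C2), applied to $X$ and to $B_1\setminus X$, some vertex in $B_4$ has a neighbour in both of these sets. But then an edge of $\Gamma$ joins them, a contradiction. This proves (1).

\medskip

Let $C$ and $Z$ be the sets of vertices in $B_2$ and $B_5$ respectively that are adjacent to none of $a,b,d,e$. By (C1), each is at least half of its block. By (C2) there are adjacent vertices $c\in C$ and $z\in Z$, and by (C1) some $c'\in C$ is nonadjacent to $z$. Both $(a,b,c,d,e)$ and $(a,b,c',d,e)$ are copies of $D_5$, listed in circular order. Adding $z$ to the second gives $D_5^\emptyset$, adding $z$ to the first gives $D_5^{\{1\}}$, and adding $c'$ to the first gives $D_5^{\{1,2\}}$. This proves \ref{D5}.~\bbox

\section{Six-vertex tournaments}\label{sec:six}

The $D_5$-free tournaments can be sorted by their out-degrees.

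\begin{thm}\label{six}
Let $H$ be a $D_5$-free tournament with $|H|\le6$, different from $P_7^-$. Then $H$ has a numbering in which either there are at most three backedges, or every component of the backedge graph is a left- or right-star with consecutive leaves.
\end{thm}
\Proof
A vertex of in-degree $d$ placed first, or of out-degree $d$ placed last, is in $d$ backedges. Tournaments with at most three vertices need at most one backedge, and hence so do four-vertex tournaments with a source or sink. Any other four-vertex tournament has out-degrees $2,2,1,1$, and only one edge goes from the last two vertices to the first two, so again one backedge suffices. A five-vertex tournament other than $D_5$ has a vertex of in- or out-degree at most one, and so needs at most two backedges. Thus we may assume that $|H|=6$, and that all its in- and out-degrees are at least two.

Let $P$ and $Q$ be the sets of vertices of out-degree three and two respectively; each has size three. If $P$ is transitive, the two in-neighbours of its last vertex are the other members of $P$, and deleting that vertex leaves a regular tournament, which is $D_5$. So $P$ is a cyclic triangle, and by the same argument in $\overline{H}$, so is $Q$. The degrees now force the edges from $Q$ to $P$ to form a perfect matching. Label the vertices so that $p_1\to p_2\to p_3\to p_1$, and $q_i\to p_i$ for $i=1,2,3$. Only the direction of the triangle $Q$ remains to be specified.

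If $q_1\to q_3\to q_2\to q_1$, then $(p_1,p_2,p_3,q_1,q_2,q_3)\mapsto(1,2,4,6,5,3)$ is an isomorphism to $P_7^-$. So $q_1\to q_2\to q_3\to q_1$. The backedges of the numbering
$$(p_1,p_2,q_3,p_3,q_1,q_2)$$
then form a left-star with centre $p_1$ and leaves $p_3,q_1$, and a right-star with centre $q_2$ and leaves $p_2,q_3$. This proves \ref{six}.~\bbox

\noindent{\bf Proof of \ref{main2}.}\ \
If $H$ is $D_5$-free, then by \ref{six}, together with \ref{three} or \ref{good}, every uniform blockade of length $4^7+1$ has a rainbow copy of $H$. By \ref{reduce}, $H$ has both the strong EH-property and its rainbow version.

Now suppose that $H$ contains $D_5$. Since $D_5^\emptyset$ contains $D_5$, we may assume that $|H|=6$. Since $D_5$ is isomorphic to its reverse, we may assume, replacing $H$ by $\overline{H}$ if necessary, that $H=D_5^X$ with $|X|\le2$. Up to rotation, $X$ is one of $\emptyset$, $\{1\}$, $\{1,2\}$, $\{1,3\}$. The last gives $H_6$, which is excluded, and the other three are covered by \ref{D5} and \ref{reduce}. This proves \ref{main2}.~\bbox

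\end{document}
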